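\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\smallo}{\mathfrak{o}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

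\title[Dimension-free uncertainty quantification]{Dimension-free uncertainty quantification in the Bradley-Terry-Luce model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Shen and Zhang obtained uniform expansions of the maximum likelihood estimator and the spectral estimator in the Bradley-Terry-Luce model when the Erd\H{o}s-R\'enyi comparison graph has average degree $np\gg(\log n)^{3/2}$. They asked whether $np\gg\log n$, or even $np\geq C\log n$, is enough. We prove expansions of both estimators in which neither the assumptions nor the remainder contain a factor of $\log n$, and we show that the remainder is attained. It follows that the expansions hold uniformly over $m$ prescribed individuals if and only if $np\gg\log(2m)$. This answers the first question positively and the second negatively. It also gives central limit theorems and the exact constant of the $\ell_2$ error whenever $np\to\infty$, with the estimators computed on the giant strongly connected component. The proof combines a leave-many-out analysis of a constrained estimator with a level-set comparison.
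\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper asks how few opponents an individual may have if one wants to carry out inference in the Bradley-Terry-Luce (BTL) model. There are $n$ individuals with unknown merits $\theta_1^*,\ldots,\theta_n^*$ of bounded range. Each pair is selected independently with probability $p$, and $A_{ij}$ is the indicator of selection. A selected pair meets $L$ times, and $i$ beats $j$ in each meeting independently with probability
\[
\psi(\theta_i^*-\theta_j^*),\qquad \psi(x)\equiv e^x/(1+e^x).
\]
We write $\bar y_{ij}=1-\bar y_{ji}$ for the fraction of these meetings won by $i$. The two standard estimators of $\theta^*$ are the maximum likelihood estimator (MLE) $\hat\theta$ \cite{Zer29,For57} and the spectral estimator $\tilde\theta$, also called rank centrality \cite{NOS17}. Their optimal $\ell_2$ and $\ell_\infty$ rates are known when $np\geq C\log n$ \cite{NOS17,CFMW19,CGZ22}.

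Distribution theory has needed denser graphs. Asymptotic normality of the MLE was proved for $p=1$ in \cite{SY99}, and for $p$ down to about $n^{-1/10}$ in \cite{HYTC20}. Gao, Shen and Zhang \cite{GSZ23} reached polylogarithmic degrees. Their main theorem says that if $np\gg(\log n)^{3/2}$, then with high probability
\begin{equation}\label{eq:gsz}
\hat\theta_i-\theta_i^*=(1+\smallo(1))\frac{b_i}{d_i}+\smallo\Big(\frac1{\sqrt{npL}}\Big)\quad\text{uniformly over }i\in[n],
\end{equation}
where
\begin{equation}\label{eq:bd}
b_i\equiv\sum_{j\neq i}A_{ij}\big(\bar y_{ij}-\psi(\theta_i^*-\theta_j^*)\big),\qquad d_i\equiv\sum_{j\neq i}A_{ij}\psi'(\theta_i^*-\theta_j^*).
\end{equation}
They proved a parallel result for $\tilde\theta$. In \cite[Remark 2.4]{GSZ23} they suggested that iterating their argument might give any fixed exponent above $1$, and they left open whether \eqref{eq:gsz} holds for $np\gg\log n$ or for $np\geq C\log n$.

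Later work has widened the class of models and designs. Fan, Hou and Yu \cite{FHY22} allow covariates and use the full Hessian in the main term. Without covariates, their normal approximation asks for $np\gg(\log n)^{3/2}$ and $npL\gg(\log n)^2$. Han, Tang and Xu \cite{HTX24} treat general outcome models when $np\gg(\log n)^8$. Spokoiny \cite{Spo25} obtains a sup-norm expansion by perturbed optimization, with a remainder that involves the squared sup-norm of the score. Han, Luo and Xu \cite{HLX26} prove asymptotic normality on deterministic graphs, under a condition that reads $npL\gg(\log n)^4$ on Erd\H{o}s-R\'enyi graphs with $np\geq C\log n$. Yang and Ma \cite{YM26} give entrywise error rates for both estimators on general graphs. To our knowledge, for bounded $L$ the condition of \cite{GSZ23} has remained the weakest under which \eqref{eq:gsz}, or a central limit theorem (CLT) for one coordinate, is known.

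\subsection{Main contribution}
We find the exact range of validity of \eqref{eq:gsz} and the order of its remainder. Our main result (Theorem \ref{thm:mle}) says that for each $i$ and each $1\leq t\leq c\,np$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:intro}
\Big|\hat\theta_i-\theta_i^*-\frac{b_i}{d_i}\Big|\lesssim\sqrt{\frac{t}{npL}}\,\Big|\frac{b_i}{d_i}\Big|+\frac{\sqrt t}{np\sqrt L}.
\end{equation}
The same holds for the spectral estimator (Theorem \ref{thm:spec}). The graph need not be connected. In general the estimators are computed, and $\theta^*$ is centered, on the giant strongly connected component of the outcomes. This changes nothing when the ordinary MLE exists.

We also show that \eqref{eq:intro} is attained up to constants when $p\le 1/4$, for every $\theta^*$ and every $L$ (Theorem \ref{thm:lower}). Together, the two bounds give the following threshold (Theorem \ref{thm:threshold}):
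\begin{center}
\emph{the expansion \eqref{eq:gsz} holds uniformly over a prescribed set $I\subset[n]$\\ if and only if $np\gg\log(2|I|)$.}
\end{center}
The case $I=[n]$ settles the question of \cite{GSZ23}: the condition $np\gg\log n$ suffices, and the expansion fails at $np=C\log n$ however large $C$ and $L$ are. The case $|I|=1$ shows that inference on one individual needs only $np\to\infty$.

\subsection{Organization}
Section \ref{sec:main} states the main results, Section \ref{sec:strategy} outlines the proof, and Section \ref{sec:app} gives three applications. The expansions are proved in Section \ref{sec:proof}, the converse results in Section \ref{sec:prooflower}, and the applications in Section \ref{sec:proofapp}. Appendix \ref{sec:aux} records three concentration inequalities.

\subsection{Notation}
We put $\lambda\equiv np$ and $[n]\equiv\{1,\ldots,n\}$. The Euclidean norm is $\norm{\cdot}$, the all-ones vector is $\bm 1$, and $x_T$ is the restriction of a vector $x$ to the set $T$. Positive and negative parts are $a_+$ and $a_-$, and $0/0\equiv0$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the range $\kappa$ defined below and may change from line to line. The same applies to the constants in $\lesssim$, $\asymp$ and $\cO(\cdot)$. In asymptotic statements $n\to\infty$, $\kappa$ is fixed, and $p,L,\theta^*$ may depend on $n$. We write $a_n\ll b_n$ or $a_n=\smallo(b_n)$ if $a_n/b_n\to0$.

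\section{Main results}\label{sec:main}

\subsection{The model and the estimators}
Throughout, $\theta^*$ belongs to
\[
\Theta(\kappa)\equiv\Big\{\theta\in\R^n:\ \max_i\theta_i-\min_i\theta_i\leq\kappa,\ \bm 1^\top\theta=0\Big\}.
\]
Draw an arc from $j$ to $i$ whenever $A_{ij}\bar y_{ij}>0$. Let $V$ be the strongly connected component of this digraph that contains more than half of the individuals, and let $V=\emptyset$ if there is none. The ordinary MLE exists exactly when $V=[n]$ \cite{Zer29,For57}.

We apply both methods to the comparisons inside $V$. Thus $\hat\theta,\tilde\theta\in\R^V$ are the vectors with zero sum that satisfy, for all $i\in V$,
\begin{equation}\label{eq:estimators}
\sum_{j\in V}A_{ij}\big(\psi(\hat\theta_i-\hat\theta_j)-\bar y_{ij}\big)=0,\qquad
\sum_{j\in V}A_{ij}\big(\bar y_{ji}e^{\tilde\theta_i}-\bar y_{ij}e^{\tilde\theta_j}\big)=0,
\end{equation}
where $A_{ii}\equiv0$. The first system is the likelihood equation. The second says that $e^{\tilde\theta}$ is stationary for the Markov chain that jumps from $i$ to $j$ at rate $A_{ij}\bar y_{ji}$. By strong connectivity, each has a unique solution with zero sum. The target is
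\[
\theta_i^V\equiv\theta_i^*-\frac1{|V|}\sum_{j\in V}\theta_j^*,\qquad i\in V,
\]
which has the same pairwise differences as $\theta^*$. When $V=[n]$, we have $\theta^V=\theta^*$, and $\hat\theta,\tilde\theta$ are the estimators studied in \cite{GSZ23}.

\subsection{Non-asymptotic expansions}
We begin with the MLE.

\begin{theorem}\label{thm:mle}
There are $c,C>0$, depending only on $\kappa$, such that the following holds for all $n,p,L$, all $\theta^*\in\Theta(\kappa)$, all $i\in[n]$ and all $1\leq t\leq c\,np$. With probability at least $1-e^{-t}$, we have $i\in V$ and
\[
\hat\theta_i-\theta_i^V=(1+\epsilon_{1,i})\frac{b_i}{d_i}+\epsilon_{2,i},
\]
where $b_i,d_i$ are given by \eqref{eq:bd} and
\begin{equation}\label{eq:eps}
|\epsilon_{1,i}|\leq C\sqrt{\frac t{npL}},\qquad|\epsilon_{2,i}|\leq\frac{C\sqrt t}{np\sqrt L}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:spec}
Theorem \ref{thm:mle} remains true when $\hat\theta,b_i,d_i$ are replaced by $\tilde\theta$ and
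\[
\tilde b_i\equiv\sum_{j\neq i}A_{ij}(e^{\theta_i^*}+e^{\theta_j^*})\big(\bar y_{ij}-\psi(\theta_i^*-\theta_j^*)\big),\qquad
\tilde d_i\equiv\sum_{j\neq i}A_{ij}(e^{\theta_i^*}+e^{\theta_j^*})\psi'(\theta_i^*-\theta_j^*).
\]
\end{theorem}

The ratio $\tilde b_i/\tilde d_i$ equals the main term in \cite[Theorem 2.5]{GSZ23}. Taking $t=11\log n$ and a union bound gives the uniform version.

\begin{corollary}\label{cor:uniform}
If $np\geq C\log n$, then with probability at least $1-n^{-10}$ we have $V=[n]$, and the expansion of Theorem \ref{thm:mle} holds for all $i$ with
\[
\norm{\epsilon_1}_\infty\lesssim\sqrt{\frac{\log n}{npL}},\qquad\norm{\epsilon_2}_\infty\lesssim\sqrt{\frac{\log n}{np}}\cdot\frac1{\sqrt{npL}}.
\]
The same is true for Theorem \ref{thm:spec}. In particular, Theorems 2.2 and 2.5 of \cite{GSZ23} hold whenever $np\gg\log n$.
\end{corollary}

From now on we treat the two estimators together, and every statement applies to each of them. We write
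\[
u_i\equiv\hat\theta_i-\theta_i^V\ \text{ or }\ \tilde\theta_i-\theta_i^V,\qquad z_i\equiv b_i/d_i,
\]
where in the spectral case $b_i,d_i$ stand for $\tilde b_i,\tilde d_i$.

\subsection{Sharpness}
The next result shows that the remainder in \eqref{eq:eps} does occur, even when the main term has its typical size.

\begin{theorem}\label{thm:lower}
Fix $\beta\in(0,1/2)$. There are $c,C>0$, depending only on $\kappa$ and $\beta$, such that the following holds for all $n,L$, all $p\leq1/4$, all $\theta^*\in\Theta(\kappa)$ and all $C\leq t\leq c\,np$. Let
\[
E_i\equiv\Big\{i\in V,\quad|z_i|\leq\frac C{\sqrt{npL}},\quad u_i-z_i\geq\frac{c\sqrt t}{np\sqrt L}\Big\}.
\]
\begin{enumerate}
\item For every $i\in[n]$, $\Prob(E_i)\geq e^{-t}$.
\item If $I\subset[n]$ and $|I|\geq e^t\geq(np)^{12}$, then $\Prob(\bigcup_{i\in I}E_i)\geq1-\beta$.
\end{enumerate}
\end{theorem}

Let $I=I_n\subset[n]$ be deterministic and nonempty. We say that \emph{the expansion holds on $I$} if, for some sequence $\epsilon_n\to0$, the event
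\begin{equation}\label{eq:holds}
I\subset V\quad\text{and}\quad|u_i-z_i|\leq\epsilon_n\Big(|z_i|+\frac1{\sqrt{npL}}\Big)\ \text{ for all }i\in I
\end{equation}
has probability tending to one. For $I=[n]$ this is the assertion \eqref{eq:gsz}.

\begin{theorem}\label{thm:threshold}
For any sequences $p$, $L$, $I$ and $\theta^*\in\Theta(\kappa)$, the expansion holds on $I$ if and only if $np\gg\log(2|I|)$. If $np\to\infty$ and $np/\log(2|I|)$ stays bounded, then the probability of \eqref{eq:holds} tends to zero for every sequence $\epsilon_n\to0$.
\end{theorem}

\begin{remark}
As in \cite{GSZ23}, the range $\kappa$ is bounded and the graph is Erd\H{o}s-R\'enyi. Theorem \ref{thm:threshold} concerns the main term $b_i/d_i$. We do not address whether another main term yields a CLT on $V$ when $np$ is bounded and $L\to\infty$.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

\subsection{Where the previous argument loses logarithms}
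Fix $i$, let $N$ be its set of neighbors, and let $u'$ be the error of the estimator computed without $i$. As in the leave-one-out analyses of \cite{CFMW19,CGZ22,GSZ23}, the difference $u_i-z_i$ is essentially a weighted average of $\{u_j'\}_{j\in N}$, and $N$ is independent of $u'$. Bernstein's inequality bounds the fluctuation of such an average by a variance term plus $(\log n)\norm{u'}_\infty/\lambda$. Since $\norm{u'}_\infty$ has order $\sqrt{\log n/(\lambda L)}$, the last term is negligible only if $\lambda\gg(\log n)^{3/2}$. In \cite{GSZ23} this loss occurs for the leave-one-out remainder vector.

Below the connectivity threshold there is a second obstacle. Some individuals have very few opponents or never lose, so the $\ell_\infty$ bounds and the spectral gap on which those proofs rely are unavailable.

\subsection{New proof strategy: a surrogate and leave-many-out analysis}
We replace Bernstein's inequality by a self-normalized inequality of Bercu and Touati \cite{BT08}. In place of a sup-norm bound it needs $\sum_{j\in N}(u_j')^2\lesssim1/L$. We prove this with probability $1-e^{-c\lambda}$, and complete the expansion, in three steps.

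\subsubsection{Step 1: a constrained surrogate}
We define a vector $v$ by solving the estimating equations in a box of side $\asymp L^{-1/2}$, with the rare irregular parts of the graph pinned to zero. This problem is strongly monotone. Leaving out a whole set $T$ of size proportional to $\lambda$ shows that $\norm{v_T}^2\lesssim1/L$. The same estimate shows that the constraints are active at only an $e^{-c\lambda}$ fraction of the vertices. Constrained and surrogate likelihoods appear for related purposes in \cite{CGZ22,HLX26}.

\subsubsection{Step 2: from the surrogate to the estimator}
Since $v$ nearly solves the estimating equations, summing them over level sets of $u-v$ gives $\norm{u-v}^2\leq ne^{-c\lambda}/L$. Level sets of the error have been used in \cite{SY99,HYTC20,HXC20,YM26}. Here we center them at $v$ and integrate over the level, which avoids a chain of $\log n$ steps.

\subsubsection{Step 3: restoring one individual}
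After a few vertices are removed, the graph without $i$ is an expander on which $u'$ is close to its surrogate. Pruning of this kind is standard; see \cite{BKW14,SW19}. With probability $1-e^{-c\lambda}$, all neighbors of $i$ lie in the expander. An energy inequality, in which all other edges have a favorable sign, then compares $u$ with $u'$.

\section{Applications of the main expansions}\label{sec:app}

We revisit the three applications in \cite[Section 4]{GSZ23}. Let $\alpha_{ij}(\theta)\equiv1$ for the MLE and $\alpha_{ij}(\theta)\equiv e^{\theta_i}+e^{\theta_j}$ for the spectral estimator, and write $\alpha_{ij}\equiv\alpha_{ij}(\theta^*)$. Put
\[
\rho_i(\theta)\equiv\frac{\sqrt L\sum_jA_{ij}\alpha_{ij}(\theta)\psi'(\theta_i-\theta_j)}{\big(\sum_jA_{ij}\alpha_{ij}(\theta)^2\psi'(\theta_i-\theta_j)\big)^{1/2}},
\]
so that $\rho_i(\theta^*)^{-2}$ is the variance of $z_i$ given $A$. Let $\hat\rho_i$ be the same expression evaluated at the estimator, with the sums restricted to $V$.

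\subsection{Application I: CLT for diverging degrees}

\begin{proposition}\label{prop:clt}
Let $\bar\rho_i$ be either $\rho_i(\theta^*)$ or $\hat\rho_i$, and let $\Phi$ be the standard normal distribution function. If $np\geq2$, then for every $i$,
\[
\sup_{x\in\R}\big|\Prob(i\in V,\ \bar\rho_iu_i\leq x)-\Phi(x)\big|\lesssim\frac{\log(np)}{\sqrt{np}}.
\]
If $np\to\infty$ and $k$ is fixed, then $\Prob([k]\subset V)\to1$ and $(\bar\rho_1u_1,\ldots,\bar\rho_ku_k)\leadsto\mathcal N_k(0,I_k)$.
\end{proposition}

If the ordinary MLE exists with probability tending to one, then $np\to\infty$. So its existence alone implies its asymptotic normality.

\subsection{Application II: Simultaneous confidence intervals}

\begin{proposition}\label{prop:band}
Fix $c_0>0$. If $|I|\to\infty$ and $np\gg\log|I|$, then with probability tending to one, $I\subset V$ and $|u_i|\leq(1+c_0)\sqrt{2\log|I|}/\hat\rho_i$ for all $i\in I$.
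\end{proposition}

The confidence interval for a rank in \cite[Section 4.2]{GSZ23} is built from these intervals with $I=[n]$ and from one normal interval. It is therefore valid whenever $np\gg\log n$.

\subsection{Application III: Exact constant of $\ell_2$ estimation}

\begin{proposition}\label{prop:l2}
If $np\to\infty$, then
\[
\sum_{i\in V}u_i^2=\frac{1+\smallo_P(1)}{pL}\sum_{i=1}^n\frac{\sum_{j\neq i}\alpha_{ij}^2\psi'(\theta_i^*-\theta_j^*)}{\big(\sum_{j\neq i}\alpha_{ij}\psi'(\theta_i^*-\theta_j^*)\big)^2}.
\]
\end{proposition}

These constants were obtained in \cite{GSZ23} for $np\gg\log n$. As noted there, Cauchy-Schwarz shows that the constant of the MLE is at most that of the spectral estimator.

\section{Proof of the main expansions}\label{sec:proof}

\subsection{Preliminary}
We may assume that $\lambda$ exceeds a large constant depending on $\kappa$, since otherwise the range of $t$ is empty once $c$ is small. We call an event \emph{likely} if its probability is at least $1-e^{-c\lambda}$. An intersection of $\cO(\lambda)$ likely events is likely. By Markov's inequality, if $X\geq0$ and $\E X\leq ne^{-c\lambda}$, then $X\leq ne^{-c\lambda/2}$ is likely.

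It is convenient to generate $\bar y_{jk}$ for all pairs, independently of $A$. For $x\in\R^n$ and $\theta=\theta^*+x$, define
\[
F_{jk}(x)\equiv\begin{cases}\psi(\theta_j-\theta_k)-\bar y_{jk}&\text{(MLE)},\\ \bar y_{kj}e^{\theta_j}-\bar y_{jk}e^{\theta_k}&\text{(spectral)}.\end{cases}
\]
Then $F_{jk}=-F_{kj}$, and $F_{jk}$ depends on $x$ only through $(x_j,x_k)$. Its first and second derivatives are bounded by $C$ on $[-1,1]^2$, where
\begin{equation}\label{eq:taylor}
F_{jk}(x)=-\zeta_{jk}+\gamma_{jk}x_j-\gamma_{kj}x_k+\cO(x_j^2+x_k^2).
\end{equation}
Here $\zeta_{jk}\equiv\alpha_{jk}(\bar y_{jk}-\psi(\theta_j^*-\theta_k^*))=-\zeta_{kj}$ is centered and sub-Gaussian with variance proxy $C/L$. The coefficient $\gamma_{jk}$ is $\psi'(\theta_j^*-\theta_k^*)$ for the MLE and $\bar y_{kj}e^{\theta_j^*}$ for the spectral estimator. With $\iota\equiv0$ in the first case and $\iota\equiv1$ in the second,
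\begin{equation}\label{eq:gamma}
0\leq\gamma_{jk}\leq C,\qquad\gamma_{jk}+\gamma_{kj}\geq c,\qquad\gamma_{kj}-\gamma_{jk}=\iota\zeta_{jk}.
\end{equation}
The means $w_{jk}\equiv\E\gamma_{jk}=\alpha_{jk}\psi'(\theta_j^*-\theta_k^*)\asymp1$ are symmetric. In this notation $b_j=\sum_kA_{jk}\zeta_{jk}$ and $d_j=\sum_kA_{jk}w_{jk}$.

We will often restrict the data to a set $W\subset[n]$ with $|W|\geq0.9n$. Until Section \ref{subsec:cavity}, the objects $V$, $u$, $b_j$ and the degrees $\deg_j$ are those of the restricted data, while $n$ and $\lambda$ keep their meaning. We write $\sum_{j\sim k}$ for a sum over unordered edges, and
\[
\sF_j(x)\equiv\sum_{k\in W}A_{jk}F_{jk}(x),\qquad\partial S\equiv\{(j,k):j\in S,\ k\in W\setminus S,\ A_{jk}=1\}.
\]
By \eqref{eq:estimators}, the error $u$ has zero sum and solves
\begin{equation}\label{eq:solve}
\sum_{k\in V}A_{jk}F_{jk}(u)=0,\qquad j\in V.
\end{equation}
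For both estimators, adding a constant to a solution of \eqref{eq:solve} gives another solution. The next two lemmas are deterministic and apply to any solution $u$. Let $h(a)\equiv a^2$ for $|a|\leq1$ and $h(a)\equiv2|a|-1$ otherwise.

\begin{lemma}\label{lem:energy}
Let $x\in\R^V$, $f\equiv u-x$ and $r_j\equiv\sum_{k\in V}A_{jk}F_{jk}(x)$. If $K\subset V$ and $\norm{x_K}_\infty\leq1$, then
\[
c\sum_{j\sim k;\ j,k\in K}h(f_j-f_k)\leq-\ip rf.
\]
\end{lemma}
\begin{proof}
All sums are inside $V$. For the MLE, \eqref{eq:solve} gives
\[
-\ip rf=\sum_{j\sim k}\big(F_{jk}(u)-F_{jk}(x)\big)(f_j-f_k).
\]
Every term is nonnegative because $\psi$ increases. If $j,k\in K$, the term is at least $c\,h(f_j-f_k)$ because $\psi'\geq c$ on $[-\kappa-3,\kappa+3]$.

For the spectral estimator we use the test function familiar from \cite{DV75}. Put $q_{jk}\equiv A_{jk}\bar y_{jk}e^{\theta_k^*+x_k}$. Multiplying the $j$th equation of \eqref{eq:solve} by $e^{-f_j}$ and summing gives $\sum_{j,k}q_{jk}(e^{f_k-f_j}-1)=0$. Also $\ip rf=\sum_{j,k}q_{jk}(f_k-f_j)$. Hence
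\[
-\ip rf=\sum_{j,k}q_{jk}\big(e^{f_k-f_j}-1-(f_k-f_j)\big).
\]
Now use $e^a-1-a\geq c\,h(a)$, and $q_{jk}+q_{kj}\geq c$ for edges inside $K$.
\end{proof}

Order the strongly connected components of $W$ so that every comparison between two components is won by the higher one. Let $V^+$ and $V^-$ be the unions of the components above and below $V$. Given $v\in[-1,1]^W$, put $f\equiv u-v$ on $V$ and $f\equiv\pm\infty$ on $V^\pm$. For $\tau\in\R$, call $S\subset W$ a \emph{$\tau$-cut} if $f_j\geq\tau\geq f_k$ for all $(j,k)\in\partial S$. The levels $\tau$ with this property form an interval, whose length we denote by $\operatorname{gap}(S)$. Call an edge $(j,k)$ \emph{$(\tau,\nu)$-tight} if
\[
j,k\in V,\qquad f_j\geq\tau\geq f_k,\qquad\min\{f_j-\tau,\ \tau-f_k\}\leq\nu.
\]

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item If $S$ is a $\tau$-cut and $0<\nu\leq1$, then at most $C\nu^{-1}|\sum_{j\in S}\sF_j(v)|$ edges of $\partial S$ are not $(\tau,\nu)$-tight.
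\item If both $S$ and $W\setminus S$ meet $V$, then $\operatorname{gap}(S)\leq C\log(2L|\partial S|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial_VS$ be the set of edges of $\partial S$ with both ends in $V$. Summing \eqref{eq:solve} over $S\cap V$ gives $\sum_{\partial_VS}F_{jk}(u)=0$.

(1) After shifting $u$ we may take $\tau=0$. Then
\[
-\sum_{j\in S}\sF_j(v)=\sum_{\partial_VS}\big(F_{jk}(u)-F_{jk}(v)\big)+\sum_{\partial S\setminus\partial_VS}\big(-F_{jk}(v)\big).
\]
In the second sum $j$ lies in a higher component than $k$, so $\bar y_{jk}=1$ and the term is at least $c$. In the first sum $f_j\geq0\geq f_k$, and the term is at least $c\min\{f_j,-f_k,1\}$. For the MLE this follows from the lower bound on $\psi'$. For the spectral estimator it follows because the term equals
\[
\bar y_{kj}e^{\theta_j^*+v_j}(e^{f_j}-1)+\bar y_{jk}e^{\theta_k^*+v_k}(1-e^{f_k}).
\]
So all terms are nonnegative, and each edge that is not tight contributes at least $c\nu$.

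(2) Put $\theta\equiv\theta^*+u$. Let $a$ be the minimum of $\theta_j$, and $a'$ the maximum of $\theta_k$, over $(j,k)\in\partial_VS$. The identity $\sum_{\partial_VS}F_{jk}(u)=0$ reads $\sum\bar y_{kj}=\sum\psi(\theta_k-\theta_j)$ or $\sum\bar y_{kj}e^{\theta_j}=\sum\bar y_{jk}e^{\theta_k}$. Strong connectivity gives $\sum\bar y_{kj}\geq1/L$. In both cases $1/L\leq|\partial S|e^{a'-a}$. Finally, $\operatorname{gap}(S)\leq(a-a'+\kappa+2)_+$.
\end{proof}

\subsection{Construction of the surrogate}
Let $\eta\in(0,1/4)$ be a small constant depending on $\kappa$, and put
\[
s\equiv\eta/\sqrt L.
\]
Wherever we require $\eta$ to be small, the constants it is compared with do not depend on it. For $S\subset W$, let
\[
\bar\zeta_S\equiv\frac1{|\partial S|}\sum_{(j,k)\in\partial S}\zeta_{jk},\qquad
\Gamma_S\equiv s+|\bar\zeta_S|+\log(2L|\partial S|)\,\mathbb I\{|\bar\zeta_S|>\eta\},
\]
with $\Gamma_S\equiv s$ if $\partial S=\emptyset$. By antisymmetry and \eqref{eq:taylor},
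\begin{equation}\label{eq:flux}
\Big|\sum_{j\in S}\sF_j(x)\Big|\leq(|\bar\zeta_S|+Cs)\,|\partial S|\qquad\text{if }\norm x_\infty\leq s.
\end{equation}
Call $S$ \emph{bad} if $1\leq|S|\leq0.6n$, $S$ is connected in the graph $A$, and $S$ violates at least one of
\begin{equation}\label{eq:good}
\lambda|S|/4\leq|\partial S|\leq2\lambda|S|,\qquad|\bar\zeta_S|\leq s.
\end{equation}
Let $B$ be the union of all bad sets. Every $j\notin B$ has $\deg_j\leq2\lambda$ and $|b_j|\leq2s\lambda$. Splitting a set into its connected components shows that
\begin{equation}\label{eq:iso}
|\partial S|\geq\lambda|S\setminus B|/4\qquad\text{for all }S\subset W\text{ with }|S|\leq0.6n.
\end{equation}

\begin{lemma}\label{lem:bad}
Let $\Xi\equiv\sum_{S\text{ bad}}|S|^3L\Gamma_S^2+\sum_{j\in B}(1+\deg_j^2)$. Then $\E\Xi\leq ne^{-c\lambda}$. For suitable constants, which we now fix, the following event is likely:
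\[
\mathcal G_W\equiv\Big\{\Xi\leq ne^{-c\lambda},\quad\sum_{j\notin B}b_j^2\leq Cn\lambda/L\Big\}.
\]
\end{lemma}
\begin{proof}
Fix $S$ with $|S|=\ell\leq0.6n$. The variable $|\partial S|$ is binomial with mean in $[0.3\lambda\ell,\lambda\ell]$. Given $A$ with $\partial S\ne\emptyset$, the variable $\bar\zeta_S$ is sub-Gaussian with variance proxy $C/(L|\partial S|)$. So \eqref{eq:good} fails with probability at most $e^{-c\lambda\ell}$, and $\E|\partial S|^4\lesssim(\lambda\ell)^4$. Since $\log^4(2a)e^{-c\eta^2a}\lesssim a^{-2}$ for $a\geq1$, also $\E\Gamma_S^4\lesssim L^{-2}$.

These variables depend only on pairs that leave $S$, so they are independent of the event that $S$ is connected. By Cayley's formula, the expected number of connected sets of size $\ell$ is at most $\binom n\ell\ell^{\ell-2}p^{\ell-1}\leq n(e\lambda)^\ell$. A vertex of degree above $2\lambda$ is a bad singleton, so
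\[
\Xi\leq\sum_{S\text{ bad}}\big(|S|^3L\Gamma_S^2+5\lambda^2|S|+|\partial S|^2\big).
\]
Cauchy-Schwarz, applied to the pairs that leave $S$, now gives
\[
\E\Xi\lesssim n\sum_{\ell\geq1}(e\lambda)^\ell\lambda^2\ell^3e^{-c\lambda\ell/2}.
\]
This proves the first claim for large $\lambda$. For the bound on $b$, condition on $A$ and apply Lemma \ref{lem:conc}(1) with $t=\lambda$ to the signed incidence matrix, keeping only the rows with $\deg_j\leq2\lambda$. Its squared Frobenius and operator norms are at most $2\lambda n$ and $4\lambda$.
\end{proof}

On $\mathcal G_W$ the graph has at most $2\lambda n$ edges. Define
\[
\mathcal C\equiv\{x\in\R^W:\norm x_\infty\leq s,\ x_B=0\},\qquad\sM_j(x)\equiv\sF_j(x)+p\,\bm 1^\top x.
\]

\begin{lemma}\label{lem:monotone}
On $\mathcal G_W$, we have $\ip{\sM(x)-\sM(x')}{x-x'}\geq c\lambda\norm{x-x'}^2$ for all $x,x'\in\mathcal C$.
\end{lemma}
\begin{proof}
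Put $\Delta\equiv x-x'$ and $\mathcal E\equiv\sum_{j\sim k}(\Delta_j-\Delta_k)^2$. The bound on second derivatives gives
\[
\big(F_{jk}(x)-F_{jk}(x')\big)(\Delta_j-\Delta_k)=\frac{\gamma_{jk}+\gamma_{kj}}2(\Delta_j-\Delta_k)^2-\frac{\iota\zeta_{jk}}2(\Delta_j^2-\Delta_k^2)+\cO\big(s(\Delta_j^2+\Delta_k^2)\big).
\]
The middle terms sum to $-\frac\iota2\sum_jb_j\Delta_j^2$. Since $\Delta$ vanishes on $B$, \eqref{eq:gamma} yields
\begin{equation}\label{eq:mono1}
\ip{\sM(x)-\sM(x')}\Delta\geq c\mathcal E+p(\bm 1^\top\Delta)^2-Cs\lambda\norm\Delta^2.
\end{equation}
Let $m$ be a median of $\Delta$, let $X\equiv\norm{\Delta-m\bm 1}^2$, and let $\delta\equiv\Xi/n\leq e^{-c\lambda}$. Integrating \eqref{eq:iso} over the level sets of $(\Delta-m)_+^2$ and $(\Delta-m)_-^2$ gives
\[
\frac\lambda4(X-\delta nm^2)\leq\sum_{j\sim k}|\Delta_j-\Delta_k|\big(|\Delta_j-m|+|\Delta_k-m|\big)\leq\mathcal E^{1/2}(4\lambda X+2\delta nm^2)^{1/2}.
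\]
Hence $X\leq64\mathcal E/\lambda+4\delta nm^2$. Also $|W|m^2\leq2X+2(\bm 1^\top\Delta)^2/|W|$. As $\delta$ is small, these two bounds give $\lambda\norm\Delta^2\leq C(\mathcal E+p(\bm 1^\top\Delta)^2)$ with an absolute constant. Insert this in \eqref{eq:mono1} and take $\eta$ small.
\end{proof}

On $\mathcal G_W$, the \emph{surrogate} $v$ is the point of $\mathcal C$ that satisfies
\begin{equation}\label{eq:vi}
\ip{\sM(v)}{x-v}\geq0\qquad\text{for all }x\in\mathcal C.
\end{equation}
It exists by Brouwer's theorem, applied to the map that sends $x$ to the projection of $x-\sM(x)$ on $\mathcal C$. It is unique by Lemma \ref{lem:monotone}. Outside $\mathcal G_W$ we put $v\equiv0$. Lemma \ref{lem:monotone} and \eqref{eq:vi} show that on $\mathcal G_W$,
\begin{equation}\label{eq:stab}
c\lambda\norm{x-v}^2\leq\ip{\sM(x)}{x-v}\qquad\text{for all }x\in\mathcal C.
\end{equation}
Taking $x=0$, where $\sM(0)=-b$, we find that always
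\begin{equation}\label{eq:vl2}
\norm v^2\lesssim\frac n{\lambda L}=\frac1{pL}.
\end{equation}

\subsection{Control of the surrogate by leave-many-out analysis}
In this subsection and the next, $|W|\geq n-1$.

\begin{proposition}\label{prop:many}
There is $\eta_0=\eta_0(\kappa)>0$ with the following property. Let $T$ be a uniformly random subset of $W$ of a given size at most $\eta_0\lambda$, independent of the data. Then $\norm{v_T}<s$ is likely.
\end{proposition}
\begin{proof}
Let $\eta_0\leq1/20$ and $t_0\equiv\eta_0\lambda$. Primes denote the objects built on $W'\equiv W\setminus T$, which has at least $0.9n$ elements. We extend $v'$ and $\sM'(v')$ by zero on $T$. Let $\bar T$ consist of $T$ and its neighbors.

The set $T$ is independent of the data, and given $T$ the edges at $T$ are independent of $B'$. Hence
\[
\Prob(\bar T\cap B\neq\emptyset)\leq\frac{t_0}{|W|}\,\E\sum_{j\in B}(1+\deg_j),\qquad\Prob(\bar T\cap B'\neq\emptyset)\leq t_0p\,\E|B'|.
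\]
By Lemma \ref{lem:bad}, it is likely that $\mathcal G_W$ and $\mathcal G_{W'}$ hold and that $\bar T$ avoids $B\cup B'$. We work on this event. All degrees in $\bar T$ are then at most $2\lambda$. A set that avoids $\bar T$ has the same boundary in $W$ and in $W'$, so $B=B'$. Thus $v'\in\mathcal C$ and $v_{W'}\in\mathcal C'$. By \eqref{eq:vi} on $W'$, we have $\ip{\sM'(v')}{v'-v}\leq0$. So \eqref{eq:stab} gives
\begin{equation}\label{eq:many1}
\norm{v_T}\leq\norm{v-v'}\lesssim\norm r/\lambda,\qquad r\equiv\sM(v')-\sM'(v').
\end{equation}

We have $r_j=\sF_j(v')+p\bm 1^\top v'$ for $j\in T$, and $r_k=\sum_{j\in T}A_{kj}F_{kj}(v')$ for $k\in W'$. Let $b^{(T)}$ be defined like $b$, using only the edges with an end in $T$. Put $Y_j\equiv\sum_{k\in W'}A_{jk}|v_k'|$ and $\mu\equiv p\norm{v'}_1$, and note that $\mu^2\lesssim\lambda/L$ by \eqref{eq:vl2}. By \eqref{eq:taylor} and Cauchy-Schwarz,
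\begin{equation}\label{eq:many2}
\norm r^2\lesssim\norm{b^{(T)}}^2+t_0\mu^2+\sum_{j\in T}Y_j^2+t_0\sum_{j\in T}\sum_{k\in W'}A_{jk}(v_k')^2.
\end{equation}
Each of the following three bounds fails with probability at most $e^{-t_0}$.

\smallskip\noindent(\textbf{First term}) Given $A$ and $T$, the incidence matrix of the edges at $T$ has squared Frobenius norm at most $4\lambda t_0$ and squared operator norm at most $4\lambda$. Lemma \ref{lem:conc}(1) gives $\norm{b^{(T)}}^2\lesssim\lambda t_0/L$.

\smallskip\noindent(\textbf{Third term}) Given $T$ and the data in $W'$, the $Y_j$ are independent, and $\E\exp((Y_j-2\mu)_+/s)\leq2$ by Lemma \ref{lem:conc}(2). Markov's inequality gives $\sum_{j\in T}(Y_j-2\mu)_+\leq2t_0s$. Since $Y_j\leq2\lambda s$, we have $Y_j^2\leq8\mu^2+4\lambda s(Y_j-2\mu)_+$. Hence $\sum_{j\in T}Y_j^2\lesssim\lambda t_0/L$.

\smallskip\noindent(\textbf{Fourth term}) Under the same conditioning, Lemma \ref{lem:conc}(2) and \eqref{eq:vl2} bound the double sum by $2t_0p\norm{v'}^2+t_0s^2\lesssim t_0/L$.

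\smallskip
Thus $\norm r^2\lesssim\lambda t_0/L$, and \eqref{eq:many1} gives $\norm{v_T}^2\leq C\eta_0/L$ with $C$ independent of $\eta_0$. Choose $\eta_0<\eta^2/C$.
\end{proof}

The first consequence is that $v$ nearly solves the estimating equations.

\begin{lemma}\label{lem:residual}
It is likely that $\norm{\sF(v)}_1+|\bm 1^\top v|\leq ne^{-c\lambda}/\sqrt L$.
\end{lemma}
\begin{proof}
Let $J\equiv B\cup\{j:|v_j|=s\}$. Proposition \ref{prop:many} with $|T|=1$ and Lemma \ref{lem:bad} give $\E|J|\leq ne^{-c\lambda}$. So it is likely that $\mathcal G_W$ holds and $|J|\leq ne^{-c\lambda}$. If $\{j\}$ is not bad, \eqref{eq:flux} gives $|\sF_j(v)|\lesssim s\lambda$. If it is bad, then $|\sF_j(v)|\lesssim\Gamma_{\{j\}}\deg_j\leq(L\Gamma_{\{j\}}^2+\deg_j^2)/\sqrt L$. Hence
\[
\sum_{j\in J}|\sF_j(v)|\lesssim(\lambda|J|+\Xi)/\sqrt L.
\]
For $j\notin J$, \eqref{eq:vi} gives $\sF_j(v)=-p\bm 1^\top v$. Since $\sum_{j\in W}\sF_j(v)=0$,
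\[
\sum_{j\notin J}|\sF_j(v)|=|W\setminus J|\,p\,|\bm 1^\top v|\leq\sum_{j\in J}|\sF_j(v)|.
\]
Both bounds follow, as $|W\setminus J|\,p\geq1$.
\end{proof}

The second consequence controls weighted averages of $v$.

\begin{lemma}\label{lem:bias}
Let $a\in\R^W$ be deterministic with $\norm a_\infty\lesssim1$, and let $1\leq t\leq c\lambda$. With probability at least $1-3e^{-t}$, we have $p|\ip av|\lesssim\sqrt{t/L}$.
\end{lemma}
\begin{proof}
Let $\bar a$ be the average of $a$. The Laplacian of the complete graph on $W$ with weights $w_{jk}$ has range $\bm 1^\perp$. So there is $g\in\R^W$ with $\min_jg_j=0$ and
\[
\sum_{k\in W\setminus\{j\}}w_{jk}(g_j-g_k)=n(a_j-\bar a),\qquad j\in W.
\]
At a maximizer and a minimizer of $g$, these equations give $\sum_k(\max g-g_k)\lesssim n$ and $\sum_kg_k\lesssim n$. Hence $\norm g_\infty\lesssim1$.

Put $Z_j\equiv\sum_{k\in W}A_{jk}\gamma_{jk}(g_j-g_k)$, so that $\E Z=\lambda(a-\bar a\bm 1)$. By \eqref{eq:taylor}, and because $v_B=0$,
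\begin{equation}\label{eq:bias}
\ip g{\sF(v)}=-\sum_{j\sim k}\zeta_{jk}(g_j-g_k)+\ip Zv+\cO(\lambda\norm v^2).
\end{equation}
We work on $\mathcal G_W$ and on the event of Lemma \ref{lem:residual}. The left side and the last term of \eqref{eq:bias} are then $\cO(n/\sqrt L)$. By Hoeffding's inequality given $A$, the sum over edges is $\cO(\sqrt{n\lambda t/L})=\cO(n\sqrt{t/L})$ outside an event of probability $e^{-t}$.

Each $Z_j$ is a sum of independent bounded variables with total variance $\cO(\lambda)$. Bernstein's inequality gives $(\E|Z_j-\E Z_j|^{2t})^{1/t}\lesssim\lambda t+t^2\lesssim\lambda t$. By the inequalities of Minkowski and Markov, $\norm{Z-\E Z}^2\lesssim n\lambda t$ outside an event of probability $e^{-t}$. Then $|\ip{Z-\E Z}v|\lesssim n\sqrt{t/L}$ by \eqref{eq:vl2}.

Now \eqref{eq:bias} gives $\lambda|\ip{a-\bar a\bm 1}v|\lesssim n\sqrt{t/L}$. Divide by $n$, and use Lemma \ref{lem:residual} for the term $p\bar a\bm 1^\top v$.
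\end{proof}

\subsection{Control of $\norm{u-v}$}

\begin{proposition}\label{prop:transfer}
It is likely that $W\setminus V\subset B$ and $\sum_{j\in V}(u_j-v_j)^2\leq ne^{-c\lambda}/L$.
\end{proposition}
\begin{proof}
We work on $\mathcal G_W$ and on the event of Lemma \ref{lem:residual}. Fix $\delta=e^{-c\lambda}$ such that on these events $\Xi\leq\delta n$ and $\norm{\sF(v)}_1+|\bm 1^\top v|\leq\delta n/\sqrt L$.

\smallskip\noindent(\textbf{The giant component}) In the order of the strongly connected components, choose one that has at most $|W|/2$ vertices above it and at most $|W|/2$ below it. Let $S$ be a connected component of the set of vertices above it. Every $(j,k)\in\partial S$ has $\bar y_{jk}=1$, and so $\zeta_{jk}\geq c>s$ for small $\eta$. Hence $S$ is bad, and this is also true if $\partial S$ is empty. The same argument applies to the vertices below. So the chosen component contains $W\setminus B$, and it is $V$.

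\smallskip\noindent(\textbf{Level sets}) Let $m$ be a median of $u-v$ on $V$. We apply Lemma \ref{lem:cut} to the solution $u-m\bm 1$, so that $f=u-v-m\bm 1$ on $V$. For $\tau>0$ let $S_\tau\equiv\{j\in W:f_j>\tau\}$. Then $|S_\tau|\leq0.6n$ and $V\not\subset S_\tau$. Any union of connected components of $S_\tau$ is a $\tau$-cut. Let $G_\tau$ be the union of those components that are not bad. By \eqref{eq:flux} and \eqref{eq:good},
\[
|\partial G_\tau|\geq\frac{\lambda|G_\tau|}4,\qquad\Big|\sum_{j\in G_\tau}\sF_j(v)\Big|\leq\min\Big\{Cs|\partial G_\tau|,\ \frac{\delta n}{\sqrt L}\Big\}.
\]
By Lemma \ref{lem:cut}(1), at least half of $\partial G_\tau$ is $(\tau,\nu)$-tight in each of two cases:
\begin{enumerate}
\item[(a)] $\nu=\nu_0\equiv\sqrt{\delta/L}$, provided $|G_\tau|\geq\delta^{1/4}n$;
\item[(b)] $\nu=\nu_1\equiv C_1s$, where $C_1$ is a large constant and $\eta$ is so small that $\nu_1\leq1$.
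\end{enumerate}
In both cases
\begin{equation}\label{eq:tight}
|G_\tau|\leq\frac8\lambda\,\#\{(\tau,\nu)\text{-tight edges}\}.
\end{equation}
A given edge is $(\tau,\nu)$-tight for a set of levels $\tau$ of measure at most $2\nu$.

\smallskip\noindent(\textbf{Large level sets}) Put $\tau_1\equiv33\delta^{1/4}/\sqrt L$. If $|S_{\tau_1}|\geq2\delta^{1/4}n$, then $|G_\tau|\geq|S_\tau|-|B|\geq\delta^{1/4}n$ for all $\tau\in(0,\tau_1)$. Integrating \eqref{eq:tight} in case (a) would give $\tau_1\delta^{1/4}n\leq(8/\lambda)\cdot2\nu_0\cdot2\lambda n$, which is false. Hence
\begin{equation}\label{eq:smalllevel}
|S_{\tau_1}|\leq2\delta^{1/4}n.
\end{equation}

\smallskip\noindent(\textbf{Bad components}) Suppose that $S$ and $W\setminus S$ both meet $V$. We claim that $\operatorname{gap}(S)\lesssim\Gamma_S$. If $|\bar\zeta_S|>\eta$, this is Lemma \ref{lem:cut}(2). Otherwise, apply Lemma \ref{lem:cut}(1) and \eqref{eq:flux} at the midpoint of the gap, with $\nu=C_1(|\bar\zeta_S|+s)\leq2C_1\eta\leq1$. Some edge of $\partial S$ is tight there, so $\operatorname{gap}(S)\leq2\nu$.

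For $j\in V$, let $\beta_j$ be the measure of the set of $\tau>0$ for which $j$ lies in a bad component of $S_\tau$. The components that contain $j$ are nested, so distinct ones have distinct sizes. By the claim and Cauchy-Schwarz with $\sum_\ell\ell^{-2}<2$,
\begin{equation}\label{eq:beta}
\sum_{j\in V}\beta_j^2\lesssim\sum_{j\in V}\ \sum_{S\ni j,\ S\text{ bad}}|S|^2\Gamma_S^2\leq\frac\Xi L\leq\frac{\delta n}L.
\end{equation}

\smallskip\noindent(\textbf{Conclusion}) Put $g_j\equiv16\nu_1\deg_j/\lambda+\beta_j$. An edge that is tight at a level $\tau>a$ has an end $j\in V$ with $f_j>a$. So \eqref{eq:tight} in case (b) gives, for every $a>0$,
\[
\sum_{j\in V}(f_j-a)_+=\int_a^\infty|S_\tau\cap V|\,\mathrm d\tau\leq\sum_{j\in V:f_j>a}g_j.
\]
Integrating over $a>\tau_1$ gives $\frac12\sum_V(f_j-\tau_1)_+^2\leq\sum_Vg_j(f_j-\tau_1)_+$. We use Cauchy-Schwarz, then \eqref{eq:smalllevel}, \eqref{eq:beta} and the degree bounds on and off $B$:
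\[
\sum_{j\in V}(f_j-\tau_1)_+^2\leq4\sum_{j\in V\cap S_{\tau_1}}g_j^2\lesssim\frac{\delta^{1/4}n}L.
\]
Thus $\sum_V(f_j)_+^2\lesssim\delta^{1/4}n/L$. The negative part is treated in the same way. Indeed, if $S$ is a union of components of $\{f<-\tau\}$, then $W\setminus S$ is a $(-\tau)$-cut with the same boundary edges reversed and the same value of $|\sum\sF_j(v)|$.

Finally, $\sum_Vu_j=0$ and $v$ vanishes outside $V$, so $|V||m|\leq\sqrt n\norm{f_V}+|\bm 1^\top v|$. Hence $nm^2\lesssim\delta^{1/4}n/L$, and the proposition follows.
\end{proof}

\subsection{Entrywise expansion}\label{subsec:cavity}
Fix $i\in[n]$ and let $N$ be its set of neighbors. From now on, unprimed objects are built on $[n]$ and primed objects on $W\equiv[n]\setminus\{i\}$. Put
\[
\sigma_i\equiv|z_i|+\frac1{\sqrt{\lambda L}},\qquad\hat d_i\equiv\sum_{j\in N}\gamma_{ij},\qquad R_i\equiv\sum_{j\in N\cap V'}\gamma_{ji}u_j'.
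\]

\begin{proposition}\label{prop:cavity}
It is likely that $V=V'\cup\{i\}$, $N\subset V'$, $|V'|\geq0.9n$, $\lambda/4\leq|N|\leq2\lambda$, and
\begin{gather}
\norm{v_N'}^2\lesssim1/L,\qquad\norm{u_N'-v_N'}_\infty\leq e^{-c\lambda}/\sqrt L,\label{eq:cav1}\\
\norm{u_{N\cup\{i\}}}_\infty\leq1,\qquad u_i^2+\norm{u_N}^2/\lambda\lesssim\sigma_i^2,\label{eq:cav2}\\
\Big|u_i-z_i-\frac{R_i}{d_i}\Big|\lesssim\sigma_i\Big(\sigma_i+\frac1{\sqrt\lambda}+\frac{|\hat d_i-d_i|}\lambda\Big).\label{eq:cav3}
\end{gather}
\end{proposition}
\begin{proof}
(\textbf{An expanding core}) Suppose that $\mathcal G_W$ and the conclusion of Proposition \ref{prop:transfer} hold on $W$, say with $\sum_{V'}(u_j'-v_j')^2\leq\delta n/L$ and $\delta=e^{-c\lambda}$. Let
\[
D\equiv B'\cup\{j\in V':|u_j'-v_j'|>\delta^{1/4}/\sqrt L\}.
\]
Then $|D|+|\partial D|\leq ne^{-c\lambda}$, with boundaries taken in $W$. Among all $U$ with $D\subset U\subset W$ and $|U|\leq0.6n$, choose one that minimizes $\Psi(U)\equiv|\partial U|-\lambda|U|/8$. By \eqref{eq:iso},
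\[
\lambda|U|/8-\lambda|B'|/4\leq\Psi(U)\leq\Psi(D)\leq|\partial D|,
\]
so $|U|\leq ne^{-c\lambda}$. Put $K\equiv W\setminus U\subset V'$. For $S\subset K$ with $|S|\leq n/2$, the inequality $\Psi(U\cup S)\geq\Psi(U)$ shows that
\begin{equation}\label{eq:core}
\text{at least }\lambda|S|/8\text{ edges join }S\text{ to }K\setminus S.
\end{equation}

\smallskip\noindent(\textbf{The neighborhood}) The set $K$ depends only on the data in $W$, so $N\subset K$ is likely. Let $\eta_1>0$ be a small constant, chosen after all other constants $C$ in this proof. By the inequalities of Chernoff and Hoeffding and Lemma \ref{lem:conc}(1), it is likely that
\[
\lambda/4\leq|N|\leq2\lambda,\qquad|b_i|\leq\eta_1\lambda,\qquad\sum_{j\in N}\zeta_{ij}^2\lesssim\lambda/L.
\]
Given its size, $N$ is a uniformly random subset of $W$, independent of the data in $W$. Split it at random into $\cO(1)$ parts of size at most $\eta_0\lambda$, and apply Proposition \ref{prop:many} to each part. This shows that \eqref{eq:cav1} is likely, and \eqref{eq:cav1} implies $\norm{u_N'}^2\lesssim1/L$. We work on all these events and on the event of Proposition \ref{prop:transfer} for $[n]$. Note that $d_i\asymp\lambda$.

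Since $\eta_1$ is small, $i$ has both a win and a loss against $V'$. So $V'\cup\{i\}$ is strongly connected. A directed path through $i$ enters from $V'$ and leaves to $V'$, so it can be rerouted inside $V'$. Hence no other vertex joins this component, and $V=V'\cup\{i\}$.

\smallskip\noindent(\textbf{Comparison of $u$ and $u'$}) Extend $u'$ by $u_i'\equiv0$, and apply Lemma \ref{lem:energy} with $x=u'$ and the set $\bar K\equiv K\cup\{i\}$. Thus $f=u-u'$. The vector $r$ has zero sum and is supported on $N\cup\{i\}$, with $r_j=F_{ji}(u')$ for $j\in N$. By \eqref{eq:taylor}, $|r_j|\lesssim|\zeta_{ij}|+|u_j'|$ and $|r_i|\leq|b_i|+C\norm{u_N'}_1$. Hence
\begin{equation}\label{eq:rnorm}
\norm r\lesssim|b_i|+\sqrt{\lambda/L}\asymp\lambda\sigma_i\lesssim\lambda(\eta_1+\lambda^{-1/2}).
\end{equation}

Let $m$ be a median of $f$ on $K$. Integrating \eqref{eq:core} over the level sets of $h((f-m)_+)$ and $h((f-m)_-)$ gives
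\[
\frac\lambda8\sum_{j\in K}h(f_j-m)\leq\sum_{j\sim k;\ j,k\in K}|f_j-f_k|\big(|h'(f_j-m)|+|h'(f_k-m)|\big).
\]
Here $|h'(y)|=2\min\{|y|,1\}$, and considering $|a|\leq1$ and $|a|>1$ separately shows that $|a||h'(y)|\leq h(y)/32+32h(a)$. Degrees inside $K$ are at most $2\lambda$, so the terms $h(y)/32$ can be absorbed on the left. For the vertex $i$, sum the inequality $h(f_i-m)\leq2h(f_i-f_j)+2h(f_j-m)$ over $j\in N$. With $H\equiv\sum_{j\in\bar K}h(f_j-m)$, we obtain
\[
\lambda H\lesssim\sum_{j\sim k;\ j,k\in\bar K}h(f_j-f_k)\lesssim-\ip r{f-m\bm 1}\leq\norm r(\sqrt H+H).
\]
The middle step is Lemma \ref{lem:energy}, and the last uses $|a|\leq\sqrt{h(a)}+h(a)$. By \eqref{eq:rnorm} with $\eta_1$ small, $\sqrt H\leq C\sigma_i\leq1$. In particular $h$ is quadratic at all the points involved, and
\begin{equation}\label{eq:fcore}
\sum_{j\in\bar K}(f_j-m)^2\lesssim\sigma_i^2.
\end{equation}

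To bound $m$, note that $\sum_Vf_j=0$. Proposition \ref{prop:transfer} for $[n]$ and for $W$ gives
\[
\sum_{j\in V\setminus\bar K}|f_j|\leq\sqrt n\,\norm{u-v_V}+\sqrt n\,\norm{u'_{V'}-v'_{V'}}+2s|U|\leq\frac{ne^{-c\lambda}}{\sqrt L}.
\]
With \eqref{eq:fcore} and $n\geq\lambda$, this yields $|m|\lesssim\sigma_i/\sqrt n+e^{-c\lambda}/\sqrt L\lesssim\sigma_i/\sqrt\lambda$. Therefore
\begin{equation}\label{eq:fN}
u_i^2+\norm{u_N-u_N'}^2=\sum_{j\in N\cup\{i\}}f_j^2\lesssim\sigma_i^2.
\end{equation}
Since $\sigma_i$ is small and $\norm{u_N'}^2\lesssim1/L\leq\lambda\sigma_i^2$, this proves \eqref{eq:cav2}.

\smallskip\noindent(\textbf{The equation at $i$}) By \eqref{eq:solve}, \eqref{eq:taylor} and \eqref{eq:cav2},
\[
0=\sum_{j\in N}F_{ij}(u)=-b_i+\hat d_iu_i-\sum_{j\in N}\gamma_{ji}u_j+\cO(\lambda\sigma_i^2).
\]
By \eqref{eq:fN}, the sum on the right is $R_i+\cO(\sqrt\lambda\,\sigma_i)$, and $\hat d_iu_i=d_iu_i+\cO(|\hat d_i-d_i|\sigma_i)$. Dividing by $d_i$ gives \eqref{eq:cav3}.
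\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems \ref{thm:mle} and \ref{thm:spec}]
Let $1\leq t\leq c\lambda$. The conclusions of Proposition \ref{prop:cavity}, and each bound below, hold outside an event of probability $Ce^{-t}$. The difference $\hat d_i-d_i$ is zero for the MLE. For the spectral estimator it is $-e^{\theta_i^*}\sum_{j\in N}(\bar y_{ij}-\E\bar y_{ij})$. So Hoeffding's inequality given $A$ yields
\begin{equation}\label{eq:zi}
\sigma_i+|\hat d_i-d_i|/\lambda\lesssim\sqrt{t/(\lambda L)}.
\end{equation}

Put $X_j\equiv A_{ij}\gamma_{ji}v_j'$ for $j\neq i$, and let $\E'$ denote expectation given the data in $W$. The $X_j$ are conditionally independent. By Lemma \ref{lem:bias}, \eqref{eq:cav1} and \eqref{eq:vl2},
\[
\Big|\sum_j\E'X_j\Big|=p\Big|\sum_jw_{ij}v_j'\Big|\lesssim\sqrt{\frac tL},\qquad\sum_j(X_j^2+\E'X_j^2)\lesssim\norm{v_N'}^2+p\norm{v'}^2\lesssim\frac1L.
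\]
Lemma \ref{lem:conc}(3) with $a=\sqrt{tL}$ gives $|\sum_jX_j|\lesssim\sqrt{t/L}$. By \eqref{eq:cav1}, the same bound holds for $|R_i|$. Inserting this and \eqref{eq:zi} in \eqref{eq:cav3}, we get
\[
|u_i-z_i|\lesssim\frac{\sqrt t}{\lambda\sqrt L}+\sigma_i\sqrt{\frac t{\lambda L}}+\frac{\sigma_i}{\sqrt\lambda}\lesssim\sqrt{\frac t{\lambda L}}\,|z_i|+\frac{\sqrt t}{\lambda\sqrt L}.
\]
This is equivalent to the stated expansion. Replacing $t$ by $t+\log C$ and adjusting the constants turns the failure probability into $e^{-t}$.
\end{proof}

Together with \eqref{eq:zi}, the last display also shows that for $1\leq t\leq c\lambda$,
\begin{equation}\label{eq:subexp}
\Prob\Big(i\notin V\ \text{ or }\ |u_i-z_i|>\frac{Ct}{\lambda\sqrt L}\Big)\leq Ce^{-t}.
\end{equation}

\section{Proof of sharpness}\label{sec:prooflower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The idea is to raise the merits of $i$ and all its neighbors by the same small amount. This does not affect the law of $z_i$, but it moves the estimator. Constants may now depend on $\beta$. Put $\omega\equiv c_0\sqrt t/(\lambda\sqrt L)$ with $c_0$ small, and $\bar N\equiv N\cup\{i\}$.

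\smallskip\noindent(\textbf{Change of measure}) Let $\Q_i$ be the law under which $A$ is as before and, given $A$, the observed outcomes follow the BTL model with merits $\theta_j^\circ\equiv\theta_j^*+\omega\mathbb I\{j\in\bar N\}$. The statistics $u,z,R_i$ are still defined with $\theta^*$. Given $A$, the density $\Lambda_i\equiv\mathrm d\Q_i/\mathrm d\Prob$ depends only on the outcomes on $\partial\bar N$. The event $\mathcal A_i\equiv\{|N|\leq2\lambda,\ |\partial\bar N|\leq4\lambda^2\}$ is likely, and on it
\begin{equation}\label{eq:chi}
\E(\Lambda_i^2\mid A)\leq(1+C\omega^2)^{L|\partial\bar N|}\leq e^{t/8}.
\end{equation}
By Cauchy-Schwarz, every event $E$ satisfies
\begin{equation}\label{eq:contig}
\Q_i(E)\leq e^{-c\lambda}+e^{t/16}\sqrt{\Prob(E)}.
\end{equation}
As $t/\lambda$ is small, the conclusions of Proposition \ref{prop:cavity} are also likely under $\Q_i$.

\smallskip\noindent(\textbf{The estimator under $\Q_i$}) Write $X=\cO_\Q(a)$ if for each $\beta'>0$ there is $C'=C'(\kappa,\beta')$ with $\Q_i(|X|>C'a)\leq\beta'$ whenever $\lambda\geq C'$. The data at $i$ have the same law under $\Q_i$ and $\Prob$. So \eqref{eq:cav3} and \eqref{eq:zi} give
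\begin{equation}\label{eq:low1}
z_i=\cO_\Q\Big(\frac1{\sqrt{\lambda L}}\Big),\qquad u_i-z_i=\frac{R_i}{d_i}+\cO_\Q\Big(\frac1{\lambda\sqrt L}\Big).
\end{equation}
Also $\sum_{j\in N}\gamma_{ji}=\hat d_i+\iota b_i=d_i+\cO_\Q(\sqrt\lambda)$ by \eqref{eq:gamma}.

Condition on the data at $i$. The data in $W=[n]\setminus\{i\}$ then form a BTL model on an Erd\H{o}s-R\'enyi graph, with fixed merits $\theta^\circ$ of range at most $\kappa+1$. Let $u^\circ$ and $z^\circ$ be its error and main term relative to $\theta^\circ$. On the event of Proposition \ref{prop:cavity} we have $|N|\leq n/2$, because $p\leq1/4$. So for $j\in N$,
\begin{equation}\label{eq:low2}
u_j'=u_j^\circ+\omega\big(1-|N|/|V'|\big)\geq u_j^\circ+0.4\,\omega.
\end{equation}

Apply \eqref{eq:subexp} to this model. It shows that $|u_j^\circ-z_j^\circ|$, truncated at a suitable constant multiple of $L^{-1/2}$, has mean $\cO(1/(\lambda\sqrt L))$. It also shows that, with probability $1-e^{-c\lambda}$, no $j\in N$ is affected by the truncation. Hence $\sum_{j\in N}|u_j^\circ-z_j^\circ|=\cO_\Q(L^{-1/2})$.

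It is likely that every $j\in N$ has degree $\deg_j'\geq\lambda/4$ in $W$. Given such a graph with $|N|\le2\lambda$ and the data at $i$, the sum $\sum_{j\in N}\gamma_{ji}z_j^\circ$ is centered, with variance $\lesssim L^{-1}\sum_{j\in N}1/\deg_j'\lesssim1/L$. Thus $\sum_{j\in N}\gamma_{ji}u_j^\circ=\cO_\Q(L^{-1/2})$. With \eqref{eq:low1} and \eqref{eq:low2}, this gives
\[
u_i-z_i\geq0.4\,\omega-\cO_\Q\Big(\frac1{\lambda\sqrt L}\Big).
\]
For $t$ above a large constant, and suitable constants in the definition of $E_i$, we conclude that
\begin{equation}\label{eq:QE}
\Q_i(E_i)\geq1-\beta/2.
\end{equation}
By \eqref{eq:contig}, $\Prob(E_i)\geq e^{-t/8}/4\geq e^{-t}$. This proves (1).

\smallskip\noindent(\textbf{Many individuals}) Choose $I_0\subset I$ of size $m\equiv\lceil e^{t/4}\rceil$. Let $\mathcal A$ be the event that $\mathcal A_i$ holds for all $i\in I_0$ and that no two members of $I_0$ are within graph distance three. Since $n\geq e^t\geq\lambda^{12}$ and $t/\lambda$ is small,
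\[
\Prob(\mathcal A^c)\leq me^{-c\lambda}+3m^2\lambda^3/n\leq13e^{-t/4}.
\]
On $\mathcal A$, the densities $\Lambda_i$, $i\in I_0$, depend on disjoint sets of edges. They are therefore independent given $A$. By \eqref{eq:chi}, their average $\bar\Lambda$ has conditional mean $1$ and conditional variance at most $e^{-t/8}$. For $E\equiv\bigcup_{i\in I}E_i$, it follows that
\[
\Prob(E)\geq\E\big(\bar\Lambda\,\mathbb I_{E\cap\mathcal A}\big)-e^{-t/16}\geq\frac1m\sum_{i\in I_0}\Q_i(E_i)-\Prob(\mathcal A^c)-e^{-t/16}.
\]
By \eqref{eq:QE}, this is at least $1-\beta$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Suppose that $\lambda\gg\log(2|I|)$, and take $t=\sqrt{\lambda\log(2|I|)}$. Then $t/\lambda\to0$ and $|I|e^{-t}\to0$. Theorems \ref{thm:mle} and \ref{thm:spec} and a union bound give \eqref{eq:holds} with $\epsilon_n=C\sqrt{t/\lambda}$.

Next suppose that $\lambda\to\infty$ and $\lambda\leq M\log(2|I|)$ for a constant $M$. Then $p\to0$. Fix $\beta$ and take $t=c'\lambda$, with $c'=c'(\kappa,\beta,M)$ small. For large $n$ the conditions of Theorem \ref{thm:lower}(2) hold. On $E_i$ we have $u_i-z_i\geq c''(|z_i|+(\lambda L)^{-1/2})$, where $c''>0$ does not depend on $n$. So for any $\epsilon_n\to0$, the probability of \eqref{eq:holds} is eventually at most $\beta$. As $\beta$ is arbitrary, it tends to zero.

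Finally, if $\lambda\gg\log(2|I|)$ fails, then along a subsequence either the previous case applies or $\lambda$ is bounded. In the latter case a given member of $I$ is isolated, and so lies outside $V$, with probability $(1-p)^{n-1}$. This is bounded away from zero.
\end{proof}

\section{Proofs of the applications}\label{sec:proofapp}

Write $\rho_i\equiv\rho_i(\theta^*)$. The function $\rho_i(\cdot)$ is invariant under shifts. So on the event of Proposition \ref{prop:cavity} we have $\hat\rho_i=\rho_i(\theta^*+u)$, and \eqref{eq:cav2} gives
\begin{equation}\label{eq:plugin}
\rho_i\asymp\sqrt{\lambda L},\qquad\hat\rho_i/\rho_i=1+\cO\big(|u_i|+\norm{u_N}_1/\lambda\big)=1+\cO(\sigma_i).
\end{equation}
Given a graph with $\deg_i\geq\lambda/4$, the variable $\rho_iz_i$ has unit variance. It is a sum of $L\deg_i$ independent centered terms, each bounded by $C/\sqrt{\lambda L}$.

\begin{proof}[Proof of Proposition \ref{prop:clt}]
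We may assume that $\lambda$ is large. Take $t=\log\lambda$ in \eqref{eq:zi} and \eqref{eq:subexp}, and use \eqref{eq:plugin}. With probability $1-\cO(1/\lambda)$ we have $i\in V$ and $|\bar\rho_iu_i-\rho_iz_i|\lesssim(\log\lambda)/\sqrt\lambda$. The Berry-Esseen theorem for $\rho_iz_i$ given $A$ proves the first claim.

For the second, remove from $b_1,\ldots,b_k$ the terms that come from edges inside $[k]$. This changes each $\rho_iz_i$ by $\cO_P(\lambda^{-1/2})$ and makes the $k$ variables independent given $A$. The conditional normal approximation applies to each of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:band}]
By Theorem \ref{thm:threshold}, \eqref{eq:plugin} and \eqref{eq:zi} with $t=\sqrt{\lambda\log|I|}$, with probability tending to one we have $I\subset V$ and $\hat\rho_i|u_i|\leq(1+\smallo(1))\rho_i|z_i|+\smallo(1)$ uniformly over $I$. Put $x\equiv(1+c_0/2)\sqrt{2\log|I|}\ll\sqrt\lambda$. Bernstein's inequality given $A$ yields
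\[
\Prob(\rho_i|z_i|>x)\leq e^{-c\lambda}+2\exp\Big(-\frac{x^2}{2+Cx/\sqrt{\lambda L}}\Big)=\smallo(1/|I|).
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:l2}]
Put $z_i^0\equiv b_i/\E d_i$. The deterministic expression in the proposition equals $\E\norm{z^0}^2\asymp n/(\lambda L)$. We have $\E b_i^4\lesssim\lambda^2/L^2$. For $i\neq j$ the sums $b_i,b_j$ share only one pair, so $\operatorname{Cov}(b_i^2,b_j^2)=\operatorname{Var}(A_{ij}\zeta_{ij}^2)\lesssim p/L^2$. Hence $\operatorname{Var}(\norm{z^0}^2)\lesssim n/(\lambda L)^2$, and $\norm{z^0}^2=(1+\smallo_P(1))\E\norm{z^0}^2$.

Let $G$ be the set of $i\in V$ with $|u_i-z_i^0|\leq C(\log\lambda)/(\lambda\sqrt L)$. Apply \eqref{eq:zi}, \eqref{eq:subexp} and Bernstein's inequality for $d_i$, all with $t=3\log\lambda$. For a suitable $C$ they give $\Prob(i\notin G)\lesssim\lambda^{-3}$. By the fourth moment bound and Cauchy-Schwarz, $\sum_{i\notin G}(z_i^0)^2=\smallo_P(n/(\lambda L))$. By Proposition \ref{prop:transfer},
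\[
\sum_{i\in V\setminus G}u_i^2\leq2s^2(n-|G|)+2\norm{u-v_V}^2=\smallo_P\Big(\frac n{\lambda L}\Big).
\]
Finally, $\norm{u_G-z_G^0}^2=\smallo(n/(\lambda L))$ by the definition of $G$.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:conc}
Let $X_1,\ldots,X_m$ be independent random variables, and let $t>0$.
\begin{enumerate}
\item If the $X_j$ are centered and sub-Gaussian with variance proxy $\varsigma^2$, then for every fixed matrix $M$,
\[
\Prob\Big(\norm{MX}^2>\varsigma^2\big(2\norm M_F^2+3t\norm M_{\mathrm{op}}^2\big)\Big)\leq e^{-t}.
\]
\item If the $X_j$ are Bernoulli with mean $p$, $a>0$ and $0\leq a_j\leq a$, then $\E\exp\big(\sum_j(X_j-2p)a_j/a\big)\leq1$.
\item If the $X_j$ have finite variance and $a>0$, then with probability at least $1-2e^{-t}$,
\[
\Big|\sum_j(X_j-\E X_j)\Big|\leq\frac a2\sum_j(X_j^2+\E X_j^2)+\frac ta.
\]
\end{enumerate}
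\end{lemma}
\begin{proof}
Put $\Sigma\equiv M^\top M$. By \cite[Theorem 2.1]{HKZ12}, $\norm{MX}^2\leq\varsigma^2(\operatorname{tr}\Sigma+2\sqrt{t\operatorname{tr}\Sigma^2}+2t\norm\Sigma_{\mathrm{op}})$ with probability at least $1-e^{-t}$. Since $\operatorname{tr}\Sigma^2\leq\norm\Sigma_{\mathrm{op}}\operatorname{tr}\Sigma$, this gives (1). Part (2) follows from $1+p(e^x-1)\leq e^{2px}$ for $0\leq x\leq1$.

Part (3) is the argument of \cite{BT08}. For all real $x$ we have $e^{x-x^2/2}\leq1+x+x^2/2$. Hence
\[
\E\exp\Big(\pm a\sum_j(X_j-\E X_j)-\frac{a^2}2\sum_j(X_j^2+\E X_j^2)\Big)\leq1,
\]
and Markov's inequality applies.
\end{proof}

\end{document}
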